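# How much room is there around tree-level string theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form bounds on tree-level completions of ten-dimensional maximal supergravity that are stronger than the best numerical ones, starting from the same assumptions. The sum rule for the Newton constant remains valid for momentum transfers up to twice the squared cutoff. On this range there is a wavepacket that acts as a sum of squares on every mass and spin. It lowers the bound on the coupling of the lightest massive state from 1.272 to 6/5, and the bound on the $R^4$ coefficient from 2.969 to 57/20. The extremal point at which Albert, Knop and Rastelli found a single linear Regge trajectory is therefore excluded, even as a limit of amplitudes with daughter trajectories. For supergluon scattering, the same wavepacket lowers the bound on the leading Wilson coefficient from 2.59 to 51/20.

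## 1 Introduction and summary

A tree-level completion of gravity contains massive higher-spin states, and causality limits how strongly they couple relative to the graviton. How far can these couplings exceed their values in string theory? The question is sharpest in ten-dimensional maximal supergravity, where four-point scattering is described by one scalar function.

Caron-Huot, Mazáč, Rastelli and Simmons-Duffin [1] bounded the $R^4$ coefficient by smearing a dispersion relation in the momentum transfer. Albert, Knop and Rastelli [2] sharpened that bound and mapped out the allowed couplings. They found string theory in the interior. At the extreme corner they found a numerical solution that seems to consist of one linear Regge trajectory. Their $R^4$ bound has since been reproduced by a different method [3], and to our knowledge it has not been improved. Similar extremal spectra appear in [4, 5].

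Under suitable hypotheses, amplitudes with finitely many trajectories do not exist [6, 7], and there are analytic constraints on the masses along the leading trajectory [8, 9]. These results do not move the numerical bounds. They leave room for the scenario suggested in [2, 5], in which the extremal solution is a limit of consistent amplitudes whose daughter trajectories decouple. String theory can be isolated with additional six-point input [10, 11], but we will use only $2\to2$ scattering.

### Assumptions

We adopt the assumptions of [2].

1. *Spectrum.* The graviton multiplet is the only massless one. All other states have mass $m\ge M>0$, with finitely many spins at each mass.
2. *Analyticity.* The only singularities are those of tree-level exchanges.
3. *Crossing symmetry.*
4. *Unitarity,* meaning positivity of the partial wave expansion.
5. *Strict spin-two Regge boundedness* at every fixed momentum transfer $u<0$.

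Every smeared sum rule requires the Regge limit to commute with an integral over $u$. We state the precise form of this in section 2.1.

### Setup

Supersymmetry reduces the superamplitude to a function $\mathcal M(s,u)$ that is symmetric in $s,t,u$, where $s+t+u=0$ [2]. It obeys

$$
\mathcal M=\frac{8\pi G}{stu}+g_0+g_2(s^2+t^2+u^2)+\dots,\qquad \lim_{|s|\to\infty}s^2\mathcal M(s,u)=0\quad(u<0).\tag{1.1}
$$

Spins always refer to the partial waves of $\mathcal M$. A scalar of mass $m_\phi$ gives a pole $\lambda_\phi^2/(m_\phi^2-s)$. The quantities to be bounded are

$$
\tilde g_0=\frac{g_0M^6}{8\pi G},\qquad \tilde g_2=\frac{g_2M^{10}}{8\pi G},\qquad \tilde\lambda_\phi^2=\frac{\lambda_\phi^2m_\phi^4}{8\pi G},
$$

where $\phi$ lies at the lowest massive level.

### Results

We prove that every amplitude satisfying the assumptions obeys

$$
\boxed{\;\tilde\lambda_\phi^2\le\frac65,\qquad \tilde g_0\le\frac{57}{20},\qquad \tilde g_2\le\frac{44}{35}.\;}\tag{1.2}
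$$

| | Bound of [2] | This paper | Type II string |
|---|---|---|---|
| $\tilde\lambda_\phi^2$ | 1.272 | **1.2** | 1 |
| $\tilde g_0$ | 2.969 | **2.85** | 2.404 |
| $\tilde g_2$ | about 1.3 | **1.258** | 1.037 |

The bounds of [2] are valid, but they use the gravitational sum rule only for $0<-u<M^2$, as do those of [3, 5]. This restriction is natural when the low-energy side of a sum rule is known only as a power series. Here the low-energy side is exactly $-8\pi G/u$, and the $s$- and $t$-channel singularities stay apart until $-u=2M^2$. We use this whole interval.

The second ingredient is the wavepacket $[-u(2M^2+u)]^{5/2}$. Gegenbauer's product formula turns its action on every state into a sum of squares. No numerical optimization is needed, and all decimals in the proofs are roundings of explicit numbers.

The inequalities (1.2) survive limits. The single-trajectory point of [2] violates them, so it cannot be approached by consistent amplitudes. We also exclude the other two nontrivial extremal points found there. We do not claim that (1.2) is optimal.

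The smearing method and the finite-$u$ form of the null constraints come from [1], and the null constraints themselves from [12, 13]. Explicit polynomial wavepackets were studied in [14]. Sum rules at large momentum transfer were considered for superpolynomially soft amplitudes in [15]. We assume no such softness.

### Extension to open strings

For the color-ordered supergluon amplitudes of [2] we prove $g_0M^4/g_{\rm YM}^2\le 51/20=2.55$, compared with 2.59 there. The gain is smaller because odd spins spoil manifest positivity. We do not improve their bound of 1.81 on the lightest open-string coupling.

Sections 2 and 3 contain the setup and results for supergravitons, and sections 4 and 5 those for supergluons. Section 6 lists open questions. Appendix A proves two estimates on Gegenbauer polynomials.

## 2 Setup for supergraviton scattering

### 2.1 Analyticity, unitarity, Regge behavior

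We set $M=1$ and write $\mu=m^2\ge1$ and $x=-u$. The ten-dimensional partial waves are

$$
P_J(c)={}_2F_1\!\left(-J,J+7;4;\tfrac{1-c}2\right)=\frac{C_J^{(7/2)}(c)}{C_J^{(7/2)}(1)}.
$$

Only even $J$ occur, and for these we define the polynomials

$$
\Pi_J(Y)\equiv P_J\big(\sqrt{1-Y}\big)={}_2F_1\!\left(-\tfrac J2,\tfrac{J+7}2;4;Y\right).\tag{2.1}
$$

In particular $P_J(1-2\epsilon)=\Pi_J(4\epsilon(1-\epsilon))$.

We denote by $\langle F\rangle$ the high-energy average of [2]. A pole $\lambda^2P_J(1+2u/\mu)/(\mu-s)$ contributes $\lambda^2F(\mu,J)/\mu$ to it. By unitarity, it is an integral against a positive measure.

Let $C_R$ be the circle in the $s$ plane centered at $s=t$ and passing through $s=R$. We take assumption 5 to mean that $s^2\mathcal M\to0$ on a sequence of such circles with $R\to\infty$, with $|us^2\mathcal M|$ uniformly bounded on them when $u<0$ ranges over a bounded interval. The boundedness is used only to take the limit under an integral over $u$.

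### 2.2 Dispersion relations beyond the cutoff

The function $\widehat{\mathcal M}=\mathcal M-8\pi G/(stu)$ has only massive singularities. We use two standard consequences of its dispersion relations [1, 2]. The first is

$$
g_0=\langle2\rangle,\qquad g_2=\langle\mu^{-2}\rangle.\tag{2.2}
$$

The second is the crossing equation $\widehat{\mathcal M}(u,0)=\widehat{\mathcal M}(0,u)$, which reads

$$
\left\langle\frac{2\mu^2}{\mu^2-u^2}-\frac{2\mu+u}{\mu+u}P_J\Big(1+\frac{2u}\mu\Big)\right\rangle=0.\tag{2.3}
$$

This holds for $-1<u<0$, and also order by order in $u$, where it gives the null constraints $\mathcal X_{n,0}$ of [2]. The first of them is

$$
\langle X_J\rangle=0,\qquad X_J(\mu)=\frac{J(J+7)-2}{2\mu}.\tag{2.4}
$$

Now fix $0<x<2$. The $s$-channel singularities of $\widehat{\mathcal M}$ lie at $s\ge1$. The $t$-channel ones lie at $s\le x-1<1$, so the two sets are disjoint.

Integrate $(s-t)\mathcal M$ around $C_R$. The residues of the supergravity term add up to $16\pi G/x$. The two massive channels contribute equally by crossing. This gives

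$$
\Big\langle\mu(2\mu-x)P_J\Big(1-\frac{2x}\mu\Big)\Big\rangle_{\mu<R}=\frac{8\pi G}x-\frac1{4\pi i}\oint_{C_R}(s-t)\,\mathcal M\,ds.\tag{2.5}
$$

The last term tends to zero as $R\to\infty$ and is bounded by a constant times $1/x$. The Taylor series of $\widehat{\mathcal M}$ has not been used.

For $x>\mu$ the argument of $P_J$ is below $-1$. For a discrete spectrum this is harmless, since each residue is a polynomial in $u$. To cover general spectra, put $e=u/\mu$ and rearrange (2.3) as

$$
\Big\langle(2+e)\,\frac{\Pi_J(-4e(1+e))-1}{1+e}\Big\rangle=\Big\langle\frac e{1-e}\Big\rangle.
$$

By (2.1), $\Pi_J(-Y)$ has positive coefficients. Both sides therefore have non-negative Taylor coefficients in $u$, state by state, and we may sum the series for $0\le u<1$. Using $(2+e)/(1+e)\geq1$, we find

$$
\Big\langle P_J\Big(1+\frac{2u}\mu\Big)\Big\rangle\le\Big\langle\frac\mu{\mu-u}\Big\rangle\le\frac{g_0}{2(1-u)}.\tag{2.6}
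$$

The partial wave series thus converges inside the ellipse with foci $u=0,-\mu$ that reaches $u=1$ and $t=1$. By analyticity it represents the absorptive part for $x<\mu+1$, and hence for all $x<2$.

Let $\nu$ be a probability measure on $(0,2)$ with $\int d\nu/[x(2-x)]<\infty$. We have $|P_J(1-2x/\mu)|\le P_J(1+2v/\mu)$ with $v=\max(x-1,0)$. So (2.6) lets us integrate (2.5) state by state, and dominated convergence gives

$$
8\pi G\int\frac{d\nu}x=\lim_{R\to\infty}\langle W_J\rangle_{\mu<R},\qquad W_J(\mu)\equiv\int d\nu(x)\,\mu(2\mu-x)P_J\Big(1-\frac{2x}\mu\Big).\tag{2.7}
$$

### 2.3 The example: Type II string theory

The extended range can be checked directly on the Virasoro–Shapiro amplitude. In units $8\pi G=4/\alpha'=1$, its poles are $r_n/(n-s)$ with $r_n=[(1-x)_{n-1}/n!]^2$. Setting $T_n=[(1-x)_n/n!]^2$, one has $x(2n-x)r_n=T_{n-1}-T_n$. Therefore

$$
\sum_{n=1}^N(2n-x)\,r_n=\frac{1-T_N}x.
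$$

Since $T_N=O(N^{-2x})$, the sum tends to $1/x$ for every $x>0$.

## 3 Results for supergravitons

### 3.1 An exact wavepacket

We choose

$$
d\nu(x)=\frac{16}{5\pi}\,[x(2-x)]^{5/2}\,dx.\tag{3.1}
$$

Its moments are $\nu_n=2^n(7/2)_n/(7)_n$, and $\int d\nu/x=6/5$.

Gegenbauer's product formula [16, §18.17(ii)] states that

$$
P_J(\cos\theta_1)P_J(\cos\theta_2)=\frac{16}{5\pi}\int_{-1}^1dy\,(1-y^2)^{5/2}\,P_J(\cos\theta_1\cos\theta_2+y\sin\theta_1\sin\theta_2).
$$

Taking $\theta_1=\theta_2$, $Y=\sin^2\theta_1$ and $y=1-x$ gives

$$
\int d\nu(x)\,P_J(1-Yx)=P_J\big(\sqrt{1-Y}\big)^2.\tag{3.2}
$$

Both sides are polynomials in $Y$, so this holds for all real $Y$. For even $J$ the right side is $\Pi_J(Y)^2$, which is non-negative even when $Y>1$.

It remains to handle the factor $2\mu-x=2(\mu-1)+(2-x)$ in (2.7). The moments satisfy $2\nu_n-\nu_{n+1}=7\nu_n/(n+7)$. Hence, for any polynomial $F$,

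$$
\int d\nu(x)\,(2-x)F(x)=7\int_0^1d\tau\,\tau^6\int d\nu(x)\,F(\tau x).
$$

Combining this with (3.2), we obtain our basic identity:

$$
W_J(\mu)=2\mu(\mu-1)\,\Pi_J\Big(\frac2\mu\Big)^2+7\mu\int_0^1d\tau\,\tau^6\,\Pi_J\Big(\frac{2\tau}\mu\Big)^2.\tag{3.3}
$$

This is positive for every even $J$ and every $\mu\ge1$. The sum rule (2.7) becomes a convergent sum of positive terms,

$$
\langle W_J\rangle=\frac65\cdot8\pi G.\tag{3.4}
$$

From $\Pi_0=1$ and $\Pi_2=1-9Y/8$, the first two cases are

$$
W_0=\mu(2\mu-1),\qquad W_2=2\Big(1-\frac1\mu\Big)\Big(\mu-\frac94\Big)^2+\Big[\mu-\frac{63}{16}+\frac{63}{16\mu}\Big].\tag{3.5}
$$

The square bracket is convex, so it lies above its tangent at $\mu=9/4$. This gives an estimate that we will use twice:

$$
W_2\ge\frac1{16}+\frac29\delta+\delta^2\qquad\text{for }\mu\ge2,\quad\delta\equiv\mu-\frac94.\tag{3.6}
$$

### 3.2 The scalar exchange

Choose $M=m_\phi$. Since $W_0(1)=1$, the lightest scalar contributes $\lambda_\phi^2$ to (3.4). Dropping all other states gives

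$$
\tilde\lambda_\phi^2\le\frac65.\tag{3.7}
$$

No gap above the scalar is required. For comparison, the first three string levels contribute $1$, $3/32$ and $71/2880$ to the total of $6/5$.

The argument works in any dimension $D\ge6$. The exponent in (3.1) becomes $(D-5)/2$, and $7\tau^6$ in (3.3) becomes $(D-3)\tau^{D-4}$. The result is $\tilde\lambda_\phi^2\le(D-4)/(D-5)$.

### 3.3 EFT bounds

#### The coefficient $g_0$

We need one null constraint, namely (2.3) at $u=-7/12$. With $\epsilon=7/(12\mu)$ it reads

$$
\langle N_J\rangle=0,\qquad N_J(\mu)=\frac2{1-\epsilon^2}-\frac{2-\epsilon}{1-\epsilon}\,P_J(1-2\epsilon).\tag{3.8}
$$

We claim that

$$
\frac73W_J(\mu)+N_J(\mu)\ge\frac{112}{57}\qquad\text{for all even }J\text{ and }\mu\ge1.\tag{3.9}
$$

Averaging (3.9) gives $\frac{14}5\cdot8\pi G\ge\frac{56}{57}g_0$, which is the bound $\tilde g_0\le57/20$. We verify the claim spin by spin.

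*Spin zero.* Here $N_0=-\epsilon/(1+\epsilon)=-7/(12\mu+7)$. Both $W_0$ and $N_0$ increase with $\mu$. At $\mu=1$ the left side of (3.9) equals $7/3-7/19=112/57$.

*Spin two.* Since $P_2(1-2\epsilon)=1-\frac92\epsilon(1-\epsilon)$,

$$
N_2=9\epsilon-\frac92\epsilon^2-\frac\epsilon{1+\epsilon}.
$$

This increases with $\epsilon$ on $(0,7/12]$ and equals $2.016\ldots$ at $\epsilon=7/24$. That settles $\mu\le2$.

For $\mu\ge2$, $N_2$ is convex in $\mu$, because

$$
\mu^2\partial_\mu^2N_2=\epsilon\left[18-27\epsilon-2(1+\epsilon)^{-3}\right]>0.
$$

Its tangent at $\mu=9/4$ gives

$$
N_2\ge\Big(\frac73-\frac{49}{162}-\frac7{34}\Big)-\frac{28}{243}\Big(\frac{20}3-\frac{729}{1156}\Big)\delta.
$$

Together with (3.6), this yields $\frac73W_2+N_2\ge a-b\,\delta+\frac73\delta^2$, where $a=1.9708\ldots$ and $b=0.1769\ldots$. The minimum of this quadratic is $a-3b^2/28>1.967$, while $112/57<1.965$.

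*Higher spins.* For even $J\ge4$, appendix A.1 proves

$$
P_J(1-2\epsilon)\le\begin{cases}\dfrac3{80},&\frac16\le\epsilon\le\frac7{12},\\[2mm] |\Pi_J(2/\mu)|+\dfrac1{63},&0<\epsilon\le\frac16.\end{cases}\tag{3.10}
$$

The difference between the two sides of (3.9) is

$$
\Delta=\frac73W_J+\frac{2\epsilon^2}{1-\epsilon^2}+\frac2{57}-\Big(2+\frac\epsilon{1-\epsilon}\Big)P_J(1-2\epsilon).
$$

For $\epsilon\ge1/6$ we drop $W_J$ and find

$$
\Delta\ge\frac\epsilon{1-\epsilon}\Big(\frac{2\epsilon}{1+\epsilon}-\frac3{80}\Big)+\frac2{57}-\frac3{40}\ge\frac15\Big(\frac27-\frac3{80}\Big)+\frac2{57}-\frac3{40}>0.
$$

For $\epsilon\le1/6$ we have $\mu\ge7/2$ and $2+\epsilon/(1-\epsilon)\le11/5$. Put $p=|\Pi_J(2/\mu)|$. The first term of (3.3) gives $\frac73W_J\ge\frac{10}3\mu^2p^2$, so

$$
\Delta\ge\Big(\frac{10}3\mu^2p^2-\frac{11}5p+2\epsilon^2\Big)+\Big(\frac2{57}-\frac{11}{315}\Big).
$$

The second bracket is positive. So is the first, since its discriminant in $p$ is $\frac{121}{25}-\frac{80}3\cdot\frac{49}{144}<0$. This proves (3.9).

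#### The coefficient $g_2$

Here the null constraint (2.4) suffices. We claim that

$$
22\,W_J+X_J\ge\frac{21}{\mu^2}.\tag{3.11}
$$

Averaging gives $\tilde g_2\le\frac{22}{21}\cdot\frac65=\frac{44}{35}$.

For $J=0$ the left side is at least 21. For $J\ge4$ we have $X_J\ge21/\mu$. Only $J=2$ remains, with $X_2=8/\mu$.

If $1\le\mu\le2$, put $d=2-\mu$. Then (3.5) gives

$$
\mu W_2=2(1-d)\Big(d+\frac14\Big)^2+d^2+\frac{1-d}{16}\ge d+\frac3{16}(1-d).
$$

Thus $22\mu W_2+8$ lies above a linear function with values $30$ and $97/8$ at $\mu=1$ and $2$. This exceeds the convex function $21/\mu$, whose values there are $21$ and $21/2$.

If $\mu\ge2$, we need $22W_2\ge(3-8\delta)/\mu^2$. The right side is at most $\max(0,\frac34-2\delta)$. By (3.6),

$$
22W_2-\frac34+2\delta\ge\frac58+\frac{62}9\delta+22\delta^2>0,
$$

since $(62/9)^2<55$. This completes the proof of (1.2).

### 3.4 Analysis of the extremal points

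Apart from pure supergravity, three special points were identified in [2]. We use the labels given there.

**Point B.** This is the single-trajectory solution, with $\tilde\lambda_\phi^2\approx1.272$ and $\tilde g_0\approx2.969$. It exceeds our bounds by about 6% and 4%. The bounds hold for each member of any sequence of consistent amplitudes, regardless of its spectrum above the cutoff. Point B is therefore neither an amplitude with Regge cuts that obeys the assumptions, nor a limit in which daughter trajectories decouple. These were the two interpretations proposed in [2].

This conclusion concerns the couplings in units of $G$. It does not rule out a similar limiting spectrum with smaller couplings.

**The tower kink.** The upper boundary in [2] follows the line $\tilde g_2=\tilde g_0/2$ up to a kink at $\tilde g_0\approx2.6$. By (1.2), the allowed part of this line ends at or before $\tilde g_0=88/35<2.52$.

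**Point C.** Here there is a scalar of mass $m_\phi$, and all other massive states have $m^2\ge2m_\phi^2$. The shifted single-trajectory solution of [2] has $\tilde\lambda_\phi^2\le0.001$ and $g_0m_\phi^6/(8\pi G)\approx0.53$.

Take $M^2=2m_\phi^2=1$, so that the scalar sits at $\mu=1/2$. Its poles are explicit. They enter the dispersion relations of section 2.2 through the same formulas as any other state, with weight $2\lambda_\phi^2$. At this mass $W_0=0$ and $N_0=-7/13$. Applying (3.9) to the remaining states gives

$$
\frac{14}5\cdot8\pi G\ge\frac{56}{57}\,g_0-2\lambda_\phi^2\Big(\frac{112}{57}+\frac7{13}\Big),
$$

or equivalently

$$
\frac{g_0m_\phi^6}{8\pi G}\le\frac{57}{160}+\frac{265}{104}\,\tilde\lambda_\phi^2.\tag{3.12}
$$

At Point C the right side is below 0.36, so this point is excluded as well.

## 4 Setup for supergluon scattering

We again follow the assumptions of [2]. The color-ordered amplitude is symmetric under $s\leftrightarrow u$, has no $t$-channel singularities, and exchanges both even and odd spins. It satisfies

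$$
\mathcal M=-\frac{g_{\rm YM}^2}{su}+g_0+\dots,\qquad \lim_{|s|\to\infty}s\,\mathcal M(s,u)=0\quad(u<0).
$$

The limit is understood as in section 2.1, now with $|us\mathcal M|$ bounded. Integrating $\mathcal M$ around a large circle gives

$$
\frac{g_{\rm YM}^2}x=\Big\langle\mu\,P_J\Big(1-\frac{2x}\mu\Big)\Big\rangle,\qquad0<x<2.\tag{4.1}
$$

We also have $g_0=\langle1\rangle$ and the null constraints

$$
\big\langle1-2(-1)^J\big\rangle=0,\qquad\Big\langle P_J\Big(1+\frac{2u}\mu\Big)-\frac\mu{\mu-u}\Big\rangle=0\quad(-2<u<1).\tag{4.2}
$$

The first is $\mathcal Y_{0,0}$ of [2]. For $0\le u<1$, the second follows by summing their constraints $\mathcal X_{n,0}$, since both of its terms have non-negative Taylor coefficients. This also replaces (2.6) in justifying the partial wave series and the smearing. For $u<0$, the second constraint equates the dispersion relations for the pole-subtracted amplitude at $(0,u)$ and at $(u,0)$.

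## 5 Results for supergluons

Put $z=1/\mu$ and define

$$
A_J=P_J\big(\sqrt{1-2z}\big)^2,\qquad B_J=P_J\big(\sqrt{1+z}\big)^2,\qquad h=\int\frac{d\nu}{1+xz},\qquad k=\int\frac{d\nu}{1-xz/2}.
$$

Smear (4.1) against $\nu$. Smear the second constraint in (4.2) in the same way, once with $u=-x$ and once with $u=x/2$. By (3.2),

$$
\langle\mu A_J\rangle=\frac65g_{\rm YM}^2,\qquad\langle A_J-h\rangle=0,\qquad\langle B_J-k\rangle=0.
$$

Hence $\langle\Omega_J\rangle=\frac65g_{\rm YM}^2$, where

$$
\Omega_J=(\mu-1)A_J+h+\frac3{125}\big(1-2(-1)^J\big)+\frac3{200}(B_J-k).\tag{5.1}
$$

We will show that $\Omega_J\ge8/17=0.47058\ldots$ for all $J$ and all $\mu\ge1$. This gives

$$
\frac{g_0M^4}{g_{\rm YM}^2}\le\frac{51}{20}.\tag{5.2}
$$

First we estimate $k$ and $h$. The function $k$ is convex in $z$ and equals $1$ and $12/5$ at $z=0$ and $1$, so $k\le1+7z/5$. The measure $\nu$ is symmetric about $x=1$ with variance $1/8$. Expanding $h$ in powers of $1-x$ therefore gives

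$$
h\ge\frac\mu{\mu+1}+\frac\mu{8(\mu+1)^3}\ge\frac1{1+z}+\frac z{64}\qquad(1\le\mu\le2).
$$

Since $h$ increases with $\mu$, we have $h\ge33/64$ everywhere.

*Even $J$, or $\mu\ge2$.* Here $A_J\ge0$ and $B_J\ge1$, so

$$
\Omega_J\ge\frac{33}{64}-\frac3{125}-\frac3{200}\cdot\frac75=0.470625.
$$

In the remaining cases $J$ is odd and $1/2<z\le1$.

*Spin one.* We have $B_1-k\ge-2z/5$, and this loss is outweighed by the term $z/64$ in $h$. Moreover,

$$
(\mu-1)A_1+\frac\mu{\mu+1}-\frac25=\frac{(\mu-1.3)^2(5\mu+6)+0.15\mu-0.14}{5\mu(\mu+1)}>0.
$$

Therefore $\Omega_1>\frac25+\frac9{125}=0.472$.

*Spin three.* Here $(\mu-1)A_3=-q(z)$, with

$$
q(z)=\frac1{16}(1-z)\Big(2-\frac1z\Big)(11z-4)^2.
$$

Each factor is log-concave. At $z=5/6$ one has $q=961/4320$ and $(\log q)'=9/155$. Thus $q\le\frac{961}{4320}e^{3/310}<0.225$.

The functions $B_3=(1+z)(1+11z/8)^2$ and $1/(1+z)$ are convex. Their tangents at $z=1$ give

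$$
B_3-k\ge8.88-17.31(1-z),\qquad h\ge\frac12+\frac{1-z}4.
$$

Hence $h+\frac3{200}(B_3-k)>0.628$, and $\Omega_3>0.628+0.072-0.225=0.475$.

*Odd $J\ge5$.* Appendix A.2 proves

$$
(\mu-1)|A_J|\le\frac3{200}B_J.\tag{5.3}
$$

It follows that $\Omega_J\ge\frac{33}{64}+\frac9{125}-\frac3{200}\cdot\frac{12}5>0.55$. This proves (5.2).

## 6 Outlook

The region allowed by $2\to2$ supergraviton scattering is smaller than the one found numerically, and its exact boundary remains unknown. The deformed Virasoro–Shapiro amplitude of [17], at the value $-3/16$ of its parameter, has

$$
\tilde\lambda_\phi^2=\frac{35}{32}\approx1.094,\qquad\tilde g_0=2\zeta(3)+\frac3{16}\approx2.592.
$$

Its positivity was checked numerically to high level in [2]. If it is unitary, our bounds close about 40% and 30% of the respective gaps between this example and the earlier upper bounds.

A natural next step is to repeat the semidefinite optimization with wavepackets on $0<-u<2M^2$ and all null constraints. This would show whether a single trajectory reappears on the new boundary, and whether its slope is still that of string theory. The same question applies to the half-maximal problem of [5].

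## A Details on Gegenbauer polynomials

### A.1 Even spins

We prove (3.10) using three classical facts.

- The zeros of $\Pi_J$ are simple and lie in $(0,1)$. The polynomial decreases from $Y=0$ to its first zero $Y_J$. By interlacing, $Y_J$ decreases with $J$ [18, §3.3].
- The Sonin function $S_J=\Pi_J^2+\frac{4Y(1-Y)}{J(J+7)}\,\Pi_J'^{\,2}$ is non-increasing on $[0,1]$. Indeed, with $c=\sqrt{1-Y}$, the Gegenbauer equation gives $dS_J/dc=14c\,P_J'(c)^2/[J(J+7)]$. So the maximum $\eta_J$ of $\Pi_J$ on $[Y_J,1]$ is attained at the second local extremum of $P_J$, counted from $c=1$.
- For $\lambda>0$ and fixed $j$, the absolute value of the $j$-th local extremum of $C_J^{(\lambda)}(c)/C_J^{(\lambda)}(1)$, counted from $c=1$, decreases with $J$. This is a theorem of Szász [19]; see also [16, §18.14(iii)]. Hence $\eta_J$ decreases with $J$.

The first three polynomials we need are

$$
\begin{aligned}
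\Pi_4&=1-\tfrac{11}4Y+\tfrac{143}{80}Y^2,\\
\Pi_6&=1-\tfrac{39}8Y+\tfrac{117}{16}Y^2-\tfrac{221}{64}Y^3,\\
\Pi_8&=1-\tfrac{15}2Y+\tfrac{153}8Y^2-\tfrac{323}{16}Y^3+\tfrac{969}{128}Y^4.
\end{aligned}
$$

For $J=4$ we have $\eta_4=\Pi_4(1)=3/80$.

For $J=6$, the values at $Y=\frac25,\frac23,\frac45,1$ are $-\frac1{1000},-\frac5{216},\frac3{250},-\frac1{64}$. These signs locate all three zeros. Thus $Y_6<2/5$, and $\Pi_6\le0$ on $[Y_6,2/3]$.

For $J=8$, we have $\Pi_8(2/3)=1/72$, $\Pi_8'(2/3)=1/18$ and $\Pi_8'(3/4)<0$. The only local maximum of this quartic therefore lies to the right of $2/3$, and

$$
\eta_8^2\le S_8(2/3)=\frac1{72^2}+\frac1{135\cdot18^2}<\frac1{63^2}.
$$

Now put $Y=2/\mu=24\epsilon/7$ and $Z=4\epsilon(1-\epsilon)$. Then

$$
P_J(1-2\epsilon)=\Pi_J(Z),\qquad Y-Z=4\epsilon\Big(\epsilon-\frac17\Big).
$$

*The range $1/6\le\epsilon\le7/12$.* Here $5/9\le Z\le1$. The convex polynomial $\Pi_4$ has endpoint values $31/1296$ and $3/80$, so it is at most $3/80$. For $J\ge6$ we have $Z>Y_J$, so $\Pi_J(Z)\le\eta_J\le3/80$.

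*The range $\epsilon\le1/6$, with $J\ge6$.* Here $Z\le5/9$. If $Z\ge Y_J$, then $\Pi_J(Z)\le0$ for $J=6$, and $\Pi_J(Z)\le\eta_8<1/63$ for $J\ge8$. If $Z<Y_J$, then $Z<2/5$ forces $\epsilon<1/7$. So $Y<Z$, and $\Pi_J(Z)\le\Pi_J(Y)$.

*The range $\epsilon\le1/6$, with $J=4$.* The polynomial $\Pi_4$ decreases on $[0,10/13]$. For $\epsilon\le1/7$ this gives $\Pi_4(Z)\le\Pi_4(Y)$. For $1/7\le\epsilon\le1/6$ we have $24/49\le Z\le Y\le4/7$ and $Y-Z\le1/63$. Since $|\Pi_4'|<1$ on this interval, $\Pi_4(Z)\le\Pi_4(Y)+1/63$.

This proves (3.10).

### A.2 Odd spins

We prove (5.3) for $J=2n+1$ with $n\ge2$ and $1\le\mu<2$. We have

$$
P_J\big(\sqrt{1-Y}\big)=\sqrt{1-Y}\;{}_2F_1\!\left(-n,n+\tfrac92;4;Y\right).
$$

The hypergeometric factor is proportional to the Jacobi polynomial $P_n^{(3,1/2)}(1-2Y)$. Its zeros $y_i$ lie in $(0,1)$, and its two leading coefficients give

$$
\sigma\equiv\sum_iy_i=\frac n2+\frac{5n}{8n+14}.
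$$

For $n\ge2$, it follows that $\sigma\ge4/3$ and $\sigma-n/2\ge1/3$.

By Markov's theorem [18, §6.21], each zero of $P_n^{(\alpha,\beta)}$ decreases as $\alpha$ increases. Hence $y_i\ge y_i^0$, where $y_i^0$ are the corresponding zeros for $\alpha=\beta=1/2$. These are symmetric under $y\to1-y$, so they sum to $n/2$.

Let $\ell(y)=\log\frac{2-y}{1+y}$. Factoring the polynomials over their zeros gives

$$
\log\frac{|A_J|}{B_J}=\ell(\mu)+2\sum_i\ell(\mu y_i).
$$

The function $\ell$ is odd about $y=1/2$, so $\sum_i\ell(y_i^0)=0$. Also $\ell'\le-4/3$ on $[0,2)$, and $\ell'\le-3/2$ on $[1,2)$. Therefore

$$
\log\frac{|A_J|}{B_J}\le-\log2-\frac32(\mu-1)-\frac83\Big(\mu\sigma-\frac n2\Big)\le-\log2-\frac89-\frac{91}{18}(\mu-1).
$$

Using $ve^{-\gamma v}\le1/(e\gamma)$, we conclude that

$$
(\mu-1)\frac{|A_J|}{B_J}\le\frac9{91}\,e^{-17/9}=0.01495\ldots<\frac3{200}.
$$
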